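\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{questions}[theorem]{Questions}
\newtheorem{answers}[theorem]{Answers}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb C}
\newcommand\NN{\mathbb N}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\VV{\mathbb V}
\newcommand\Aff{\mathbb A}
\newcommand\Qb{\overline{\mathbb Q}}
\newcommand\cC{\mathcal C}
\newcommand\cH{\mathcal H}
\newcommand\cS{\mathcal S}
\newcommand\dR{\mathrm{dR}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\eps{\varepsilon}

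\begin{document}

\title{Horn series in few variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of variables needed to express a period
function through Horn hypergeometric series is bounded in terms of its
number of moduli and its cohomological degree, however many
coefficients its defining equations have.  Specifically, (i)~the Taylor
coefficients of any rational function of $k$ variables over~$\QQ$ are
$(k+4)$-fold hypergeometric sums, so those of any algebraic function
over~$\QQ$ are six-fold sums; (ii)~the simple factors of a
Picard--Fuchs system in degree~$k$, defined over a field of
transcendence degree~$\rho$, are solved by Horn series in $\rho+2k+8$
variables; and (iii)~for a family of curves with $\rho$ moduli and
Zariski dense monodromy, the least possible number of variables lies
between $\rho$ and $\rho+10$, in every genus.  As a consequence, every
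irreducible second-order equation of geometric origin over $\Qb(t)$ is
solved by Horn series in eleven variables.  The corresponding statement
with Gauss's series, conjectured by Dwork, is known to be false.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Horn series}

A power series is hypergeometric in the sense of Horn when quotients of
neighboring coefficients are rational functions of the exponent.  The
classical examples have products of Gamma values as coefficients, and
we need no others.

\begin{definition}\label{d:horn}
Let $\Lambda\subseteq\NN^m$ be the set of lattice points in a rational
polyhedron.  A \emph{Gamma term} on~$\Lambda$ is a function
\[
  T(\nu)=\frac{\prod_i\Gamma(b_i\cdot\nu+c_i)}
              {\prod_j\Gamma(b'_j\cdot\nu+c'_j)},
  \qquad b_i,b'_j\in\ZZ^m,\quad c_i,c'_j\in\CC,
\]
in which every argument has positive real part on~$\Lambda$.  It is
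\emph{balanced} if $\sum b_i=\sum b'_j$, and \emph{factorial} if its
\emph{parameters} $c_i,c'_j$ are integers.  A \emph{Horn series in $m$
variables} is a series $\sum T(\nu)z^\nu$, where $T$ is a Gamma term on
all of~$\NN^m$.
\end{definition}

The vectors $b_i$ and $b'_j$ are, up to sign, the rows of the
matrix~$B$ from which Dickenstein, Matusevich, and Miller build Horn
systems and their binomial $D$-modules \cite{DMM}.  A Horn series thus
has two sizes: the number of rows of~$B$, and the number $m$ of
columns.  The theory in \cite{DMM} describes the solutions attached to
a given~$B$.  Here we ask which functions can be reached when $m$ is
fixed and $B$ varies.

\begin{definition}\label{d:expansion}
A germ of a function on a complex variety has a \emph{Horn expansion in
$m$ variables} if it equals a finite sum $\sum_l f_l\,H_l(\varphi_l)$.
Here each $H_l$ is a balanced Horn series with rational parameters in at
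most $m$ variables, $f_l$ and the components of~$\varphi_l$ are germs of
algebraic functions, and $\varphi_l$ takes values in the domain of
convergence of~$H_l$.
\end{definition}

\subsection{Counting variables}

The usual constructions of hypergeometric expansions spend about one
variable on each coefficient of the defining equations.  Mellin solves
an algebraic equation with $n$ terms by series in $n-2$ variables
\cite{Mel}.  Gelfand, Kapranov, and Zelevinsky expand the Euler
integrals of a polynomial with $n$ terms in $d-1$ unknowns as series in
$n-d$ variables \cite{GKZ89,GKZ90}.  The Flajolet--Soria formula for the
coefficients of an algebraic function has a summation index for each
monomial; see \cite{BD}.  Bostan, Lairez, and Salvy identify diagonals
of rational functions with multiple binomial sums \cite{BLS}, and there
too the number of indices depends on the particular function.

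At the other extreme, it was hoped that one variable might often be
enough.  Dwork conjectured that second-order equations of arithmetic
type are solved by algebraic functions and algebraic pullbacks of
${}_2F_1$ \cite[Conjecture~7.4]{Dwo}.  Counterexamples of geometric
origin were found by Krammer \cite{Kra} and by Bouw and M\"oller
\cite{BM}.  Siegel's question, whether univariate hypergeometric series
generate all $E$-functions, was answered negatively by Fres\'an and
Jossen \cite{FJ}.  Its analogue for $G$-functions, posed by Fischler and
Rivoal \cite{FR}, was answered negatively by Fres\'an, Lam, and Qin,
already in order two \cite{FLQ}.

\begin{example}\label{ex:hyp}
Fix distinct $a_1,\dots,a_{2g}\in\CC$, with $g\geq2$.  The periods of
the curves
\[
  y^2=(x-t)(x-a_1)\cdots(x-a_{2g})
\]
are functions of the single variable~$t$.  Their classical expression is
by Lauricella functions of $2g-1$ variables.
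\end{example}

\begin{questions}\label{q}\mbox{}
\begin{enumerate}
\item
Is there a bound on the number of summation signs needed for the Taylor
coefficients of an algebraic function?
\item
How many variables do the periods of a family of varieties require?
\item
Does Dwork's conjecture become true, for equations of geometric origin,
with some fixed number of variables?
\end{enumerate}
\end{questions}

\subsection{Variables and moduli}

Moduli are counted over~$\QQ$ throughout.  A transcendental constant
therefore counts as much as a variable does, and algebraic constants do
not count at all.  The sums mentioned below are finite sums of balanced
factorial terms; see Definition~\ref{d:sum}.

\begin{answers}\label{a}\mbox{}
\begin{enumerate}
\item
{\rm(Theorem~\ref{t:rational} and Corollary~\ref{c:algebraic})}
Yes: six suffice over~$\QQ$, and seven over~$\Qb$.  For diagonals of
rational functions in $k$ variables, the bounds are $k+4$ and $k+5$.
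\item
{\rm(Theorems~\ref{t:PF} and~\ref{t:curves})}
If the family is defined over a field of transcendence degree~$\rho$,
then the solutions of each simple factor of its $k$th cohomology have
Horn expansions in $\rho+2k+8$ variables.  For curves with $\rho$ moduli
and Zariski dense monodromy, $\rho+10$ variables suffice and $\rho$ are
necessary.
\item
{\rm(Theorem~\ref{t:dwork})}
Yes: for irreducible equations of order two, eleven variables suffice.
Moreover, the Taylor coefficients of solutions at an ordinary point are
twelve-fold sums.
\end{enumerate}
\end{answers}

\begin{example}[Example~\ref{ex:hyp}, continued]
The monodromy of this family is Zariski dense in $\Sp_{2g}$
\cite[Theorem~10.1.16]{KS}.  If the $a_i$ are algebraically independent,
then $\rho=2g-1$, and Lauricella's number of variables cannot be
lowered.  If the $a_i$ are algebraic, then $\rho=1$, and eleven
variables suffice whatever the genus.
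\end{example}

\begin{example}
For the periods of the general curve of genus $g\geq2$, the least
possible number of variables lies between $3g-3$ and $3g+7$.
\end{example}

The first example resembles Belyi's theorem, in which three branch
points suffice exactly for the curves defined over~$\Qb$.  In both cases
one complexity is bounded at the expense of another: there the degree of
the covering, and here the number and size of the rows of~$B$.

\begin{remark}
We do not claim that the additive constants are optimal, and we do not
know whether the dependence on~$k$ is necessary.  Expansions of periods
are constructed near general points, not at degenerations.  Whether all
$G$-functions are of geometric origin is the Bombieri--Dwork conjecture,
which we do not address.
\end{remark}

\subsection{Products of linear forms}

All of the upper bounds rest on one identity (Theorem~\ref{t:master}).
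It writes the powers of an arbitrary integer form in $s$ variables as
$(s+2)$-fold hypergeometric sums, and it takes the place of the
multinomial theorem.

\medskip\noindent
\textbf{Guiding principle.}
An integer coefficient need not be an argument of a Horn series.  It can
be stored in the rows of~$B$ instead.
\medskip

Two observations make this possible.  First, every integer form is, up
to a scalar, a leading coefficient of a difference of two products of
linear forms.  Second, a product of linear forms is the top-degree part
of a product of rising factorials, and finite differences extract
top-degree parts.  The cancellation in the first step is of
Prouhet--Tarry--Escott type.  Products of linear forms with prescribed
cancellation also appear in Belyi's second proof \cite{Bel} and, through
Gale duality, in the work of Bihan, Dickenstein, and Forsg\aa rd on
sparse systems with high multiplicity \cite{BDF}.

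\section{Gamma terms on polyhedra}\label{s:terms}

Our sums naturally run over polyhedra other than orthants.  This section
records why that is harmless.  We use multi-index notation, with
$|\nu|=\sum\nu_i$ and $\nu!=\prod\nu_i!$, and we set $0^0=1$.

\begin{lemma}\label{l:cones}
Let $T$ be a balanced Gamma term on $\Lambda\subseteq\NN^m$, and let
$L:\ZZ^m\to\ZZ^q$ be an affine map with linear part~$L'$ and with
$L(\Lambda)\subseteq\NN^q$.
\begin{enumerate}
\item
There is a constant $C$ with $|T(\nu)|\leq C^{|\nu|+1}$.  In particular,
balanced Horn series converge near the origin.
\item
The terms of $\sum_{\nu\in\Lambda}T(\nu)\,y^{L(\nu)}$ can be regrouped
into finitely many series
\[
  y^{L(\nu_0)}\,H\big(y^{L'(g_1)},\dots,y^{L'(g_l)}\big),
  \qquad l\leq m,
\]
where $H$ is a balanced Horn series, the $g_j$ are nonzero, and
$\nu_0+\NN g_j\subseteq\Lambda$.  The parameters of~$H$ differ from
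those of~$T$ by integers.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ be the real part of one of the arguments of~$T$.  It is bounded
away from~$0$ and is $O(|\nu|+1)$.  By Stirling's formula, the logarithm
of the absolute value of the corresponding Gamma factor is
$x\log(|\nu|+2)+O(|\nu|+1)$.  The signed sum of the numbers~$x$ is
constant because $T$ is balanced, and item~1 follows.

The set $\Lambda$ is semilinear, so by \cite{ES} it is a finite disjoint
union of sets $\nu_0+\NN g_1+\dots+\NN g_l$ with linearly
independent~$g_j$.  Restricting $T$ to these sets proves item~2.
\end{proof}

\begin{definition}\label{d:sum}
An array indexed by $\alpha\in\NN^k$, with entries in a field~$K$ of
characteristic zero, is an \emph{$m$-fold sum over~$K$} if it is a
$K$-linear combination of finitely many arrays
\[
  \sum_{\nu\,:\,(\alpha,\nu)\in\Lambda}T(\alpha,\nu)\,y^{L(\alpha,\nu)}.
\]
Here $\Lambda\subseteq\NN^{k+m}$ has finite fibers over~$\NN^k$, the
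term $T$ is balanced and factorial, $L$ is as in Lemma~\ref{l:cones},
and $y\in K^q$.
\end{definition}

\begin{remark}\label{r:gf}
If a sequence $(a_n)$ is an $m$-fold sum over~$K$, then $\sum a_nt^n$ is
a $K$-linear combination of finitely many series
\[
  t^{e}H(y_1t^{e_1},\dots,y_lt^{e_l}),
  \qquad l\leq m+1,\quad y_j\in K,\quad e_j\geq1,
\]
with $H$ balanced and factorial.  This follows from Lemma~\ref{l:cones};
the $e_j$ are positive because the fibers of~$\Lambda$ are finite.
\end{remark}

\section{Powers of polynomials}\label{s:powers}

We now prove the identity on which the later sections depend.  The first
step replaces a form by two products of linear forms.

\begin{convention}\label{conv:P}
Let $P\in\ZZ[\theta_1,\dots,\theta_s]$ be nonzero and homogeneous of
degree $D\geq1$.  Define integers $\mu(v)$ by
\[
  P(z_1-1,\dots,z_s-1)=\sum_{v\in\NN^s}\mu(v)z^v,
\]
and let $\mu^+$ and $\mu^-$ be the positive and negative parts of~$\mu$.
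Since $P(0)=0$, the sums $\sum\mu^+(v)$ and $\sum\mu^-(v)$ have a common
value~$E$.  Set
\[
  U^\pm(h,\theta)=\prod_v(h+v\cdot\theta)^{\mu^\pm(v)}
  \quad\text{and}\quad
  \lambda=(-1)^{D-1}(D-1)!.
\]
\end{convention}

\begin{lemma}\label{l:two}
As a polynomial in~$h$, the difference $U^+-U^-$ has degree $E-D$ and
leading coefficient $\lambda P(\theta)$.  In particular, $E\geq D$.
\end{lemma}
\begin{proof}
We have
$\sum_v\mu(v)e^{v\cdot\theta}=P(e^{\theta_1}-1,\dots,e^{\theta_s}-1)$,
which is $P(\theta)$ plus terms of higher degree.  Hence the power sum
$\sum_v\mu(v)(v\cdot\theta)^j$ vanishes for $j<D$ and equals
$D!\,P(\theta)$ for $j=D$.  Expanding in~$\theta$ gives
\[
  \log\frac{U^+}{U^-}
  =\sum_v\mu(v)\log\Big(1+\frac{v\cdot\theta}{h}\Big)
  =\lambda h^{-D}P(\theta)+\cdots,
\]
where the dots stand for terms of degree greater than~$D$ in~$\theta$.
Exponentiate, subtract~$1$, and multiply by~$U^-$ to get
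$U^+-U^-=\lambda h^{E-D}P(\theta)+\cdots$.  The lemma follows because
the left side is homogeneous of degree~$E$ in $(h,\theta)$.
\end{proof}

\begin{example}
For $P=\theta_1^2+\theta_2^2$ we have $E=4$ and $\lambda=-1$, and
\begin{multline*}
  h^2(h+2\theta_1)(h+2\theta_2)-(h+\theta_1)^2(h+\theta_2)^2\\
  =-(\theta_1^2+\theta_2^2)h^2
   -2\theta_1\theta_2(\theta_1+\theta_2)h-\theta_1^2\theta_2^2.
\end{multline*}
\end{example}

For the rest of this section, fix forms $P_1,\dots,P_p$ as in
Convention~\ref{conv:P}, with data $D_i$, $E_i$, $\mu_i^\pm$, $U_i^\pm$,
and~$\lambda_i$.  For $n,j\in\NN^p$ with $j\leq n$, put
\begin{gather*}
  a=\sum_i(E_i-D_i)n_i,\qquad d=\sum_iD_in_i,\\
  e_v=\sum_i\big(j_i\,\mu_i^+(v)+(n_i-j_i)\,\mu_i^-(v)\big).
\end{gather*}
These are nonnegative, they are linear in $(n,j)$, and $\sum_ve_v=a+d$.
For $\kappa\in\NN^s$ define
\begin{equation}\label{eq:Psi}
  \Psi_n(\kappa)=\sum_{0\leq j\leq n}\ \sum_{h=0}^{a}
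  \frac{(-1)^{|n-j|+a-h}\;n!}{j!\,(n-j)!\,h!\,(a-h)!}
  \prod_v\frac{(h+v\cdot\kappa+e_v)!}{(h+v\cdot\kappa)!}.
\end{equation}
The product runs over the union of the supports of the~$\mu_i$, a finite
set that does not depend on~$n$.

\begin{prop}\label{p:Psi}
The function $\Psi_n$ is a polynomial in~$\kappa$ of degree~$d$, whose
part of degree~$d$ is $\prod_i(\lambda_iP_i(\kappa))^{n_i}$.
\end{prop}
\begin{proof}
For fixed~$j$, the product over~$v$ in~\eqref{eq:Psi} is a polynomial in
$(h,\kappa)$ of degree $a+d$.  Its top-degree part is
\[
  G_j=\prod_iU_i^+(h,\kappa)^{j_i}\,U_i^-(h,\kappa)^{n_i-j_i}.
\]
The sum over~$h$ takes the $a$th finite difference at $h=0$ and divides
by~$a!$.  This sends $h^l$ to~$0$ if $l<a$, to~$1$ if $l=a$, and to some
constant if $l>a$.  A monomial $h^l\kappa^\alpha$ with
$l+|\alpha|\leq a+d$ can therefore survive only if $|\alpha|\leq d$, and
equality forces $l=a$.  So $\Psi_n$ has degree at most~$d$, and its part
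of degree~$d$ is the coefficient of~$h^a$ in
\[
  \sum_j\frac{(-1)^{|n-j|}\,n!}{j!\,(n-j)!}\,G_j
  =\prod_i(U_i^+-U_i^-)^{n_i}.
\]
By Lemma~\ref{l:two}, this coefficient is
$\prod_i(\lambda_iP_i(\kappa))^{n_i}$.
\end{proof}

Further finite differences now extract coefficients in some of the
variables and evaluate the others.  Split $\theta=(x,w)$ with
$x=(x_1,\dots,x_k)$, where $k=0$ is allowed, and split
$\kappa=(\kappa',\kappa'')$ accordingly.  Write $\sigma$ for the sum of
the coordinates of~$w$.

\begin{theorem}\label{t:master}
For $\alpha\in\NN^k$ with $d''=d-|\alpha|\geq0$, the coefficient of
$x^\alpha$ in $\prod_i(\lambda_iP_i(x,w))^{n_i}$ equals
\begin{equation}\label{eq:master}
  \sum_{\kappa'\leq\alpha}\ \sum_{|\kappa''|\leq d''}\Psi_n(\kappa)\;
  \frac{(-1)^{|\alpha-\kappa'|}}{\kappa'!\,(\alpha-\kappa')!}\;
  \frac{w^{\kappa''}(-\sigma)^{d''-|\kappa''|}}
       {\kappa''!\,(d''-|\kappa''|)!}.
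\end{equation}
With \eqref{eq:Psi} substituted, this sum has the $p+1+s$ indices
$j,h,\kappa$.  Its summand is a monomial in $-1$, $w$, and~$\sigma$,
times a balanced factorial term in $(n,\alpha,j,h,\kappa)$.
\end{theorem}
\begin{proof}
Let $S_i$ be the shift $\kappa_i\mapsto\kappa_i+1$, and let
$\Delta_i=S_i-1$.  Since $w\cdot\Delta''=w\cdot S''-\sigma$, the
expression~\eqref{eq:master} is the value at $\kappa=0$ of
\[
  \frac{(\Delta')^\alpha}{\alpha!}\,
  \frac{(w\cdot\Delta'')^{d''}}{d''!}\;\Psi_n.
\]
This operator is homogeneous of degree~$d$ in the~$\Delta_i$.  On
polynomials of degree at most~$d$ we may therefore replace each
$\Delta_i$ by $\partial/\partial\kappa_i$.  The resulting operator kills
lower-degree terms and sends a form $F$ of degree~$d$ to the coefficient
of $x^\alpha$ in $F(x,w)$.  Proposition~\ref{p:Psi} now gives the
formula.  Finally, the arguments of the factorials in the numerator,
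minus those in the denominator, add up to $\sum_ve_v-a-|\alpha|-d''=0$.
\end{proof}

\section{Multiple sums}\label{s:sums}

The applications in this section concern Taylor coefficients.  All sums
are finite and all constants lie in the given field.

\begin{theorem}\label{t:rational}
Let $K$ be a field generated over\/ $\QQ$ by $r$ elements, and let
$A,Q\in K[x_1,\dots,x_k]$ with $Q(0)\neq0$.  The array of Taylor
coefficients of $A/Q$ is a $(k+r+4)$-fold sum over~$K$.
\end{theorem}
\begin{proof}
Let $u=(u_1,\dots,u_r)$ generate~$K$.  Multiplying $A$ and~$Q$ by a
common factor, we may assume that $Q$ is nonconstant and has
coefficients in~$\ZZ[u]$.  Put $q=Q(0)$.  Lift $q-Q$ to an integer
polynomial in~$x$ and $r$ further variables, and homogenize it with one
more.  This gives a form $P(x,w)$, with $w=(w_0,\dots,w_r)$, such that
$P(x,1,u)=q-Q(x)$.  As $q-Q$ has no constant term,
\[
  [x^\alpha]\frac1Q
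  =\sum_{|\alpha|/D\,\leq\,n\,\leq\,|\alpha|}
   q^{-n-1}\,[x^\alpha]P(x,1,u)^n.
\]
Apply Theorem~\ref{t:master} with $p=1$ and $s=k+r+1$.  Counting~$n$,
there are $k+r+4$ indices.  Multiplication by~$A$ replaces the array by
a linear combination of finitely many of its translates.
\end{proof}

We use the following theorem of Furstenberg \cite{Fur} and
Denef--Lipshitz \cite[Theorem~6.2]{DL}: if a power series $F$ in $k$
variables over a field is algebraic, then there is a rational power
series $R$ in $2k$ variables over that field with
\begin{equation}\label{eq:DL}
  [x^\alpha]F=[x^\alpha y^\alpha]R\quad\text{for all }\alpha\in\NN^k.
\end{equation}

\begin{corollary}\label{c:algebraic}
The diagonal of a rational power series in $k$ variables is a
$(k+4)$-fold sum if the series is defined over\/~$\QQ$, and a
$(k+5)$-fold sum if it is defined over\/~$\Qb$.  The coefficients of an
algebraic series in $\QQ[[t]]$ form a six-fold sum, and those of an
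algebraic series in $\Qb[[t]]$ form a seven-fold sum.
\end{corollary}
\begin{proof}
Put $\alpha=(n,\dots,n)$ in Theorem~\ref{t:rational}, with $r=0$
for~$\QQ$ and $r=1$ for a number field.  Then use~\eqref{eq:DL}.
\end{proof}

\begin{example}
The non-hypergeometric $E$-functions of \cite{FJ} come from integrals of
$e^{-zf(x)}$ for quartic polynomials~$f$.  Take any $f=x^N+g(x)$ in
$\Qb[x]$ with $\deg g<N$.  For $z>0$, termwise integration gives
\[
  \int_0^\infty e^{-zf(x)}\,dx=\frac1N\sum_{c=0}^{N-1}
  \Gamma\big(\tfrac{c+1}N\big)\,z^{-(c+1)/N}F_c(z),
\]
where
\[
  F_c(z)=\sum_{n,l\geq0}\frac{(-1)^n}{n!}\,\big(\tfrac{c+1}N\big)_l\;
  z^{n-l}\;[x^{Nl+c}]g^n.
\]
Theorem~\ref{t:master}, with $p=1$ and $s=3$, writes the last factor as
a five-fold sum.  The regrouping in Lemma~\ref{l:cones} does not require
balance.  So for every~$N$, each $F_c$ is a finite $\Qb[z]$-linear
combination of unbalanced Horn series in seven variables, normalized to
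have constant term~$1$ and evaluated at monomials in~$z$.
\end{example}

The Taylor coefficients of abelian integrals need not be diagonals, but
they too require only a bounded number of indices.  A \emph{period} of a
family of curves means the integral of a rational relative differential
of the second kind over a locally constant family of cycles with complex
coefficients.

\begin{theorem}\label{t:twelve}
Let $\cC$ be a family of smooth projective curves over a neighborhood of
$0$ in the $t$-line, defined over\/~$\Qb$.  If a period of\/ $\cC$ lies
in $\Qb[[t]]$, then its coefficients form a twelve-fold sum
over\/~$\Qb$.
\end{theorem}
\begin{proof}
Let $\omega$ be the differential.  Multiplying it by a power of~$t$ only
shifts the coefficients, so assume that it has no pole along the
fiber~$C_0$.  Choose a rational function $x$ on~$\cC$ that restricts to
a nonconstant function on~$C_0$, and write $\omega=f\,dx$.  Here we
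first treat the case where $\omega$ is defined over~$\Qb$.  Let
$\partial$ be the derivation with $\partial t=1$ and $\partial x=0$, and
put $\omega_n=\frac1{n!}(\partial^nf)|_{C_0}\,dx$.

Outside a finite set $\Sigma\subset C_0$, the map $(x,t)$ is \'etale and
$f$ is regular.  A cycle $\gamma$ in $C_0\smallsetminus\Sigma$ moves to
nearby fibers with $x$ held fixed, and
\[
  \int_{\gamma_t}\omega=\sum_nt^n\int_\gamma\omega_n.
\]
If $\gamma$ is a small circle, then $\gamma_t$ is null-homologous and
the left side vanishes.  Thus every $\omega_n$ is of the second kind.

For differentials of the second kind, the cup product on
$H^1_\dR(C_0)$ is the perfect pairing
$\langle\eta,\omega_n\rangle=\sum_P\operatorname{Res}_P(g_P\,\omega_n)$,
where $g_P$ is a local primitive of~$\eta$.  Our period is therefore a
$\CC$-linear combination of the series
$\sum_n\langle\eta,\omega_n\rangle t^n$, with $\eta$ defined over~$\Qb$.
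We show that the coefficients of each such series form a twelve-fold
sum.  Only the points of~$\Sigma$ and the poles of~$\eta$ contribute, so
it suffices to treat one point~$P$.

Let $s$ be a local parameter at~$P$, and write
$\sum_n\omega_nt^n=R(s,t)\,ds$.  The Taylor map
$f\mapsto\sum_n\frac1{n!}(\partial^nf)|_{C_0}t^n$ is a ring homomorphism
fixing $x$ and~$t$, so $R$ is algebraic over $\Qb(s,t)$.  Near~$P$,
choose a regular function $\delta$, not identically zero on~$C_0$, such
that $\delta f$ and $\delta\partial$ are regular.  Then
$\delta^{2n+1}\partial^nf$ is regular, so the pole order of~$\omega_n$
is $O(n+1)$.  For large~$N$, it follows that
$\widetilde R=s^NR(s,s^Nt)$ is an algebraic power series.  Writing
$\eta=\sum_l\eta_ls^{l-1}ds$, we get
\[
  \operatorname{Res}_P(g_P\,\omega_n)
  =\sum_{0\neq l<N(n+1)}\frac{\eta_l}{l}\;
   [s^{N(n+1)-l-1}t^n]\widetilde R.
\]
The series $\sum_{l\geq1}\eta_ls^l$ is algebraic.  By~\eqref{eq:DL}, for
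$l\geq1$ the summand is $(l-1)!/l!$ times a coefficient of a fixed
rational series in $2+4$ variables, taken at an exponent that is affine
in $(l,n)$.  That coefficient is an eleven-fold sum by
Theorem~\ref{t:rational}, and $l$ is the twelfth index.  Each of the
finitely many terms with $l<0$ is a nine-fold sum.

For a general $\omega$, write $\omega=\sum_ir_i(t)\,\omega^{(i)}$ with
$r_i\in\CC(t)$ and $\omega^{(i)}$ defined over~$\Qb$.  By the above, our
period $F$ satisfies a relation $p_0F=\sum_ip_iF_i$ with
$p_i\in\CC[t]$ and $p_0$ monic, where the $F_i\in\Qb[[t]]$ are periods
of differentials defined over~$\Qb$.  Apply a $\Qb$-linear projection
$\CC\to\Qb$ to the coefficients, so that $p_i\in\Qb[t]$.  Then $F$ is a
sum of periods of differentials defined over~$\Qb$.  After a shift, it
is thus a $\CC$-linear combination of twelve-fold sums over~$\Qb$, and
the same projection makes this combination $\Qb$-linear.
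\end{proof}

\section{Euler integrals}\label{s:euler}

We turn from Taylor coefficients to integrals over arbitrary cycles.
Cutting a cycle into small pieces and expanding the integrand on each
piece is a standard device.  The point here is that the position and the
size of a piece can be made arguments of the series.  One finite list of
Horn series then serves for all pieces, and their radii of convergence
are fixed before the cutting is done.

\begin{convention}\label{conv:K}
Let $U$ be a connected complex manifold.  Let $K$ be a field of
meromorphic functions on~$U$, finitely generated and of transcendence
degree~$\rho$ over~$\QQ$; it may contain transcendental constants.  Put
$K'=K(\sqrt{-1})$.  Fix nonzero $A,Q_1,\dots,Q_p\in K[x_1,\dots,x_k]$
and $\beta\in\CC^p$, and write $Q^\beta=\prod Q_i^{\beta_i}$.  A
\emph{cycle at} $t_0\in U$ is a compact $k$-cycle in the complement of
$\prod Q_i(x;t_0)=0$, twisted by the branches of~$Q^\beta$.  It defines
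a germ $\int_\gamma A\,Q^\beta dx$ at~$t_0$.
\end{convention}

\begin{theorem}\label{t:euler}
There are a nowhere dense analytic set $Z\subset U$ and a finite set
$\cH$ of balanced Horn series, each in at most
\[
  \rho+2k+2p+4
\]
variables, with the following property.  For each $t_0\notin Z$ and each
cycle $\gamma$ at~$t_0$, the germ $\int_\gamma A\,Q^\beta dx$ is a
$\CC$-linear combination of finitely many germs
\[
  f\cdot Q(x_0)^\beta\cdot H(\varphi),
  \qquad H\in\cH,\quad x_0\in\QQ(\sqrt{-1})^k,
\]
where $f$ and the components of~$\varphi$ lie in~$K'$, and $H$ converges
near $\varphi(t_0)$.  The parameters of the series in~$\cH$ are
congruent modulo~$\ZZ$ to~$0$ or to some~$-\beta_i$.
\end{theorem}
\begin{proof}
Absorbing powers of the $Q_i$ into~$A$, we may assume that
$\operatorname{Re}\beta_i<0$.  By the primitive element theorem,
$K'=\QQ(u)$ for some $u=(u_0,\dots,u_\rho)$.

\emph{Step 1: the series.}
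Let $\xi=(\xi_0,\dots,\xi_k)$ be barycentric coordinates on the standard
$k$-simplex.  A \emph{shape} is a map $M\xi=\sum\xi_jv_j$ in which all
coordinates of the vectors $v_j\in\CC^k$ have real and imaginary parts
in $\{0,1\}$.  There are finitely many shapes.  We consider the
simplices $x=x_0+\eps M\xi$, with $x_0$ and~$\eps$ as indeterminates.

For each shape and each~$i$, the quotient
$(Q_i(x_0)-Q_i(x_0+\eps M\xi))/\eps$ is a polynomial in $x_0,\eps,\xi$
over~$K'$.  Choose a nonzero function $q\in\ZZ[u]$ that is a common
denominator for the coefficients of all these polynomials, and for those
of $A$ and the~$Q_i$.  Let $Z$ consist of the poles of the~$u_j$ and the
zeros of~$q$.  For a fixed shape there are then integer polynomials
$P_i$ with
\[
  Q_i(x_0+\eps M\xi)=Q_i(x_0)-\frac\eps q\,P_i(u,x_0,\eps,\xi).
\]
Since $\sum\xi_j=1$, we may multiply the monomials of~$P_i$ by powers of
$\sum\xi_j$ so that $P_i$ becomes a form of positive degree.  If this
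form is zero, then $Q_i$ is constant on the simplex, and we omit the
index~$i$ below.  Put $y_i=\eps/(\lambda_i\,q\,Q_i(x_0))$.  When all
$|y_i\lambda_iP_i|$ are at most $1/2$, the binomial series gives
\begin{equation}\label{eq:binomial}
  Q(x)^\beta=Q(x_0)^\beta\sum_{n\in\NN^p}
  \prod_i\frac{\Gamma(n_i-\beta_i)}{\Gamma(-\beta_i)\,n_i!}\;
  y_i^{n_i}(\lambda_iP_i)^{n_i}.
\end{equation}

Apply Theorem~\ref{t:master} with no coefficient extraction and with
$w=(u,x_0,\eps,\xi)$.  This vector has $s=\rho+2k+3$ coordinates.  Their
sum $\sigma$ does not depend on~$\xi$, again because $\sum\xi_j=1$.  So
each term depends on~$\xi$ only through a monomial.  The polynomial
$A(x_0+\eps M\xi)$ is a combination of monomials in~$\xi$ from a fixed
finite set, and $dx$ is a constant multiple of
$\eps^k\,d\xi_1\cdots d\xi_k$.  Integration over the simplex therefore
introduces no new index.  It only contributes the balanced factor in
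Dirichlet's formula
\[
  \int\xi^\eta\,d\xi_1\cdots d\xi_k=\frac{\eta!}{(|\eta|+k)!}.
\]

Thus the integral of $A\,Q^\beta dx$ over the simplex is $Q(x_0)^\beta$
times a finite combination of series to which Lemma~\ref{l:cones}
applies.  Their indices are $(n,j,h,\kappa)$, subject to $j\leq n$,
$h\leq a$, and $|\kappa|\leq d$.  The number of indices is
$2p+1+s=\rho+2k+2p+4$.  Let $\cH$ be the set of Horn series that the
lemma produces, for all shapes and all monomials of~$A(x_0+\eps M\xi)$.
It does not depend on $x_0$ or~$\eps$.

The arguments of these Horn series are fixed monomials in
$-1,u,x_0,\eps,\sigma$, and~$y$.  Only finitely many $(j,h,\kappa)$
occur with a given~$n$, so each vector $g_j$ in Lemma~\ref{l:cones} has
a nonzero $n$-part.  Hence \emph{every argument contains some $y_i$ as a
factor.}

\emph{Step 2: the cycle.}
Fix $t_0\notin Z$ and~$\gamma$.  Take a rational cubical grid in
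$\CC^k=\RR^{2k}$ so fine that the closed cubes meeting~$\gamma$ avoid
the zeros of the~$Q_i$ at~$t_0$.  These cubes form a finite complex~$Y$.
Within~$Y$, the cycle $\gamma$ is homologous to a twisted cycle made of
$k$-dimensional faces.  Choose a neighborhood of~$t_0$ on which $u$ and
$1/q$ are bounded, and on which the $1/Q_i$ are bounded on~$Y$.  The
form $A\,Q^\beta dx$ is closed, so on this neighborhood we may replace
$\gamma$ by the cubical cycle.

Subdivide each face into cubes of rational side~$\eps$, and each of
these into $k!$ simplices without adding vertices.  Every resulting
simplex has the form $x_0+\eps M\xi$, where $M$ is a shape and
$x_0\in Y\cap\QQ(\sqrt{-1})^k$.  As $\eps\to0$, the quantities
$u,x_0,\sigma$, and $P_i$ stay bounded while $y_i=O(\eps)$, uniformly in
the simplex and on our neighborhood.  All arguments of the Horn series
are therefore $O(\eps)$.  The set $\cH$ is finite and its members
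converge near~$0$.  So for small~$\eps$, the series~\eqref{eq:binomial}
converges uniformly and all of the Horn series converge absolutely.
This justifies the termwise integration and the regrouping in Step~1.
Summing over the simplices completes the proof.
\end{proof}

\begin{remark}
If $U=\CC^\rho$ and the coefficients of $A$ and the $Q_i$ lie in
$\QQ[t_1,\dots,t_\rho]$, then we can take $u=(\sqrt{-1},t)$ and
$q\in\ZZ$, so $Z$ is empty.  One finite list of Horn series then serves
at every point of the parameter space.  This is in the spirit of
Erd\'elyi's aim, recalled in \cite[Section~1.5]{DMM}, of covering the
whole space by regions with hypergeometric bases of solutions.
\end{remark}

\begin{example}
Consider a homogeneous $A$-hypergeometric system with a $d\times n$
matrix and a rational nonresonant parameter.  Its solutions at
nonsingular points are Euler integrals in $k=d-1$ variables
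\cite[Theorem~2.10]{GKZ90}.  The exponents being rational, the integrand
is a rational power of a single polynomial, times a polynomial, so we
may take $p=1$.  Along any curve over~$\Qb$ that is not contained in the
singular locus, the solutions therefore have Horn expansions in $2d+5$
variables near a general point.  The Gamma-series of \cite{GKZ89} have
$n-d$ variables.
\end{example}

\section{Picard--Fuchs systems}\label{s:PF}

Throughout this section, $S$ is a smooth connected complex variety.  If
$X$ is a smooth variety over a subfield of~$\CC(S)$, then $H^k(X)$
denotes the de Rham cohomology of its extension to~$\CC(S)$, with the
Gauss--Manin connection.  A \emph{solution} of a differential module~$V$
over $\CC(S)$, attached to $v\in V$, is the image of~$v$ under a
horizontal $\CC(S)$-linear map from $V$ to germs of meromorphic
functions.

\begin{theorem}\label{t:PF}
Let $X$ be a smooth variety over a finitely generated field
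$K\subset\CC(S)$ of transcendence degree~$\rho$ over\/~$\QQ$.  Let $V$
be a simple subquotient of $H^k(X)$, and let $v\in V$.  At each point of
a dense Zariski open subset of~$S$, every solution attached to~$v$ has a
Horn expansion in $\rho+2k+8$ variables.  The series can be taken
factorial, and the $f_l$ and $\varphi_l$ rational on~$S$.

If $X$ is a curve and $k=1$, the same holds for every subquotient,
simple or not.
\end{theorem}
\begin{proof}
We first claim that $V$ is a subquotient of
$W=H^{j+1}(\Aff^{j+1}\smallsetminus\{Q=0\})$ for some $j\leq k$ and some
polynomial $Q$ over~$K$.  We may assume that $X$ is irreducible, and we
use induction on $e=\dim X$.  Some dense open subset $Y\subseteq X$ is
isomorphic to a smooth hypersurface $\{f=0\}$ in
$\Aff^{e+1}\smallsetminus\{g=0\}$.  Stratify the complement of~$Y$ by
smooth varieties.  The Gysin sequences are horizontal, so $V$ occurs
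either in $H^k(Y)$ or in the cohomology of a stratum, in degree less
than~$k$.  The latter case is covered by induction.

Suppose then that $V$ occurs in $H^k(Y)$.  As $Y$ is affine, $k\leq e$.
If $k<e$, then $H^k(Y)$ injects into the $k$th cohomology of a general
hyperplane section \cite{HL}, and induction applies again.  If $k=e$,
then the residue map
\[
  H^{e+1}(\Aff^{e+1}\smallsetminus\{fg=0\})\longrightarrow H^e(Y)
\]
is surjective, because $H^{e+2}(\Aff^{e+1}\smallsetminus\{g=0\})=0$.
This proves the claim.  When $X$ is a curve, $H^1(X)$ injects into
$H^1(Y)$, so simplicity is not needed.

Write $V=W'/W''$ with $W''\subseteq W'\subseteq W$, and lift $v$ to
$\omega\in W'$.  At a general point of~$S$, a horizontal functional
on~$V$ pulls back to~$W'$ and extends to a horizontal functional on~$W$.
The latter is integration over a compact cycle with complex
coefficients.  Moreover, $\omega$ is represented by a $\CC(S)$-linear
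combination of forms $x^\alpha Q^{-N}dx$.  Apply Theorem~\ref{t:euler}
with $p=1$ in dimension $j+1$, noting that the set~$Z$ is now algebraic.
The number of variables is at most $\rho+2(j+1)+6\leq\rho+2k+8$.
\end{proof}

For curves we can match this bound from below.  The \emph{number of
moduli} of a family $\cC\to S$ of smooth projective curves of genus
$g\geq2$ is the dimension of the smallest closed subvariety of~$M_g$,
defined over~$\QQ$, that contains the image of~$S$.

\begin{theorem}\label{t:curves}
Let $\cC\to S$ have $\rho$ moduli.
\begin{enumerate}
\item
Near a general point, every period of\/ $\cC$ has a Horn expansion in
$\rho+10$ variables.
\item
If the monodromy is Zariski dense in\/ $\Sp_{2g}$, then no nonzero
period has a Horn expansion in fewer than $\rho$ variables.
\end{enumerate}
\end{theorem}
\begin{proof}
The field of moduli of the generic fiber has transcendence
degree~$\rho$.  After replacing $S$ by an open subset of a finite cover,
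the generic fiber is defined over a finite extension $K\subset\CC(S)$ of
that field.  Item~1 now follows from Theorem~\ref{t:PF}.

For item~2, let $\sum f_lH_l(\varphi_l)$ be a Horn expansion in $m$
variables of a nonzero period.  Passing to open subsets and finite
covers preserves Zariski density, so assume that $f_l$ and $\varphi_l$
are regular on~$S$.  Scale $H_l$ to have constant term~$1$; its
coefficients are then rational.  They form a proper hypergeometric term,
so $H_l$ is $D$-finite \cite{WZ} and generates a holonomic module $M_l$
over the Weyl algebra \cite[Theorem~1.4.15]{SST}.  This module is
defined over~$\QQ$.

Let $Y_l$ be the smallest closed $\Qb$-subvariety of affine space
containing $\varphi_l(S)$.  Inverse images preserve holonomicity, so
$M_l$ restricts to a connection $N_l$ of finite rank on a smooth dense
open subset $Y_l^\circ$ defined over~$\Qb$.  By the minimality of~$Y_l$,
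we can shrink $S$ so that it maps into~$Y_l^\circ$.  Then
$H_l(\varphi_l)$ is a solution of $\varphi_l^*N_l$.  The module
$V=H^1(\cC)$ is simple, so it is isomorphic to the differential module
generated by our period.  Hence $V$ is a subquotient of one of the
$\varphi_l^*N_l$.  Fix this~$l$ and drop it from the notation.

Now spread out over~$\Qb$.  We obtain a morphism $\cS\to\mathcal T$ of
smooth irreducible $\Qb$-varieties having $S$ as its fiber over a
generic complex point, together with extensions to~$\cS$ of the family
of curves and of the map $\varphi$ to~$Y^\circ$.  After shrinking
$\mathcal T$, this morphism is a topological fibration \cite{Ver}.  The
image of $\pi_1(S)$ is then normal in $\pi_1(\cS)$.

Let $G\subseteq\mathrm{GL}(N)\times\Sp_{2g}$ be the Zariski closure of
the monodromy of $\varphi^*N\oplus V$ on~$\cS$, and let $G_0$ be the
normal subgroup obtained in the same way from~$S$.  Put
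$J=G\cap(1\times\Sp_{2g})$.  As a representation of~$G_0$, the space $V$
is a subquotient of~$N$, so $J\cap G_0$ is trivial.  Both subgroups are
normal, so they commute.  Since $G_0$ surjects onto $\Sp_{2g}$, we get
$J\subseteq\{\pm1\}$.

On each component of a general fiber of $\varphi:\cS\to Y^\circ$, the
connection $\varphi^*N$ is trivial, so the monodromy of~$V$ lies in~$J$
and is finite.  By the theorem of the fixed part
\cite[Section~4.1]{Del71} and Torelli's theorem, the map to~$M_g$ is
constant on such a component.  The image of~$\cS$ in~$M_g$ therefore has
dimension at most $\dim Y\leq m$.  Its closure is defined over~$\Qb$ and
contains the image of~$S$, so $\rho\leq m$.
\end{proof}

\section{Equations of order two}\label{s:dwork}

We return to Dwork's conjecture.  An irreducible differential equation
over $\Qb(t)$ is \emph{of geometric origin} if its differential module
is a subquotient of the de Rham cohomology of a smooth variety
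over~$\Qb(t)$.  No restriction is placed on the cohomological degree,
but in order two it can always be reduced to~$1$.  This fact goes back
to Simpson \cite{Sim} and Corlette--Simpson \cite{CS}.  We include the
argument in the form that we need.

\begin{lemma}\label{l:abelian}
A simple differential module $V$ of rank two and of geometric origin
embeds in $H^1_\dR(A)$ for some abelian variety $A$ over\/ $\Qb(t)$.
One can choose $A$ to have good reduction wherever $V$ has trivial local
monodromy.
\end{lemma}
\begin{proof}
Let $\VV$ be the local system of~$V$ on a small Zariski open subset $S$
of the line.  Passing to a graded piece of the weight filtration, we see
that $\VV$ is a complex summand of a polarizable integral variation of
Hodge structure.  The same holds for all of its Galois
conjugates~$\VV^\sigma$.  Each of them thus carries a polarized complex
variation of Hodge structure \cite[Proposition~1.13]{Del87}.  By
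simplicity and Griffiths transversality, its Hodge types are
consecutive, and there are at most two of them.

Each $\VV^\sigma$ has an invariant Hermitian form, so the traces of
$\gamma$ and $\gamma^{-1}$ are complex conjugate in every embedding.
The trace field is therefore totally real or CM.  Every central simple
algebra over a number field is split by a cyclotomic extension, so $\VV$
comes from a rank two local system $\VV_F$ over a CM field~$F$.  As a
rational local system, $\VV_F$ is a sum of copies of a subsystem of our
integral variation, so it has an invariant lattice.  Its
complexification is $\bigoplus_{\sigma:F\to\CC}\VV^\sigma$.

For one $\sigma$ in each conjugate pair, renumber the types of
$\VV^\sigma$ so that they lie in $\{(1,0),(0,1)\}$, and give the other
member the conjugate structure.  Consider the flat alternating rational
forms $\psi$ on~$\VV_F$ with $\psi(cx,y)=\psi(x,\bar cy)$ for $c\in F$.
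By simplicity, their real span consists of all real combinations of the
polarizations of the conjugate pairs.  Positivity is an open condition,
so some such $\psi$ is a polarization.  Hence $\VV_F$ is the first
cohomology of an abelian scheme over~$S_\CC$
\cite[Section~4.4]{Del71}.

Spread this scheme out over $S\times\mathcal T$, for a connected
$\Qb$-variety~$\mathcal T$, and specialize at a point of
$\mathcal T(\Qb)$.  This does not change the local system on~$S$.  Let
$A$ be the generic fiber of the result.  Both $V$ and $H^1_\dR(A)$ have
regular singularities, so $V$ embeds in $H^1_\dR(A)$ over $\CC(t)$, and
hence over~$\Qb(t)$.  The last assertion follows from the
N\'eron--Ogg--Shafarevich criterion, because the local system of~$A$ is
a sum of conjugates of~$\VV$.
\end{proof}

\begin{theorem}\label{t:dwork}
Consider an irreducible differential equation of order two over\/
$\Qb(t)$ that is of geometric origin.
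\begin{enumerate}
\item
At all but finitely many points, every solution has a Horn expansion in
eleven variables, with factorial series and with $f_l$ and $\varphi_l$
rational in~$t$.
\item
If\/ $0$ is an ordinary point, then the coefficients of every solution
in $\Qb[[t]]$ form a twelve-fold sum.  Such a solution is thus a
$\Qb[t]$-linear combination of finitely many series
$H(y_1t^{e_1},\dots,y_lt^{e_l})$, where $H$ is a balanced factorial Horn
series, $l\leq13$, $y_j\in\Qb$, and $e_j\geq1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $A$ as in Lemma~\ref{l:abelian}.  By the theorems of Bertini and
Lefschetz, a general linear section of~$A$ of dimension one is a smooth
projective curve $C$ over $\Qb(t)$ for which
$H^1_\dR(A)\to H^1_\dR(C)$ is injective.  Every solution of the equation
is therefore a period of~$C$.  The curve is defined over a finitely
generated field with $\rho=1$, so Theorem~\ref{t:PF} gives item~1.

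If $0$ is an ordinary point, then $A$ has good reduction at~$0$, and we
can choose the linear section to be smooth there as well.
Theorem~\ref{t:twelve} and Remark~\ref{r:gf} give item~2.
\end{proof}

\begin{remark}
The order of the equation was used only in Lemma~\ref{l:abelian}.  The
proof of item~1 applies unchanged to equations of any order that occur
in the first cohomology of an abelian variety over~$\Qb(t)$.  The series
in item~2 have algebraic coefficients, and their arguments vanish at the
origin, as Siegel's problem for $G$-functions requires.  By \cite{FLQ},
such a representation is impossible in general with series in one
variable, even when products and algebraic arguments are allowed.
\end{remark}

\end{document}
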